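\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\zz}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius nonclassicality in any degree]{Frobenius nonclassicality of the curves $G(x^n,y^n,z^n)=0$ with respect to curves of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a ternary form of degree $s$. For all $s,t\geq 1$ and in characteristic $p>6st^2$, we determine which nonsingular curves $G(x^n,y^n,z^n)=0$, $n\geq2$, are nonclassical, and which are $\fq$-Frobenius nonclassical, with respect to the plane curves of degree $t$. The bound on $p$ does not involve $n$, and for each $t\geq 2$ its linear growth in $s$ is unavoidable. For $p>4s^2t^2$, the characterization extends to singular curves and to the components of reducible ones.
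\end{abstract}

\maketitle

\section{Introduction}

Let $\xx$ be a geometrically irreducible plane curve of degree $d$ over the field $\fq$, where $q=p^h$. For $1\leq t<d$, the plane curves of degree $t$ cut out on $\xx$ a linear series $\D_t$ of dimension $M=t(t+3)/2$. St\"ohr and Voloch \cite{SV} attached to it an order sequence $(\epsilon_0,\ldots,\epsilon_M)$ and an $\fq$-Frobenius order sequence $(\nu_0,\ldots,\nu_{M-1})$. The curve is \emph{classical} with respect to $\D_t$ if $\epsilon_i=i$ for all $i$, and \emph{$\fq$-Frobenius classical} if $\nu_i=i$ for all $i$. In the latter case, if $\xx$ is nonsingular, its number of rational points satisfies \cite[Theorem 2.13]{SV}
\begin{equation}\label{SV}
N_q(\xx)\leq \frac{d(d-3)(M-1)}{2}+\frac{td(q+M)}{M}.
\end{equation}
The best choice of $t$ depends on $d$ and $q$. To use (\ref{SV}) on a family of curves, one therefore wants to know its Frobenius nonclassical members for every $t$.

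For Fermat curves, Garcia and Voloch \cite{GV1,GV2} treated $t\leq2$, and Arakelian and Borges \cite{AB2} treated $t=3$. In \cite{AB1}, Arakelian and Borges considered the nonsingular curves
\begin{equation}\label{family}
G(x^n,y^n,z^n)=0,\qquad \deg G=s,
\end{equation}
in the case $t=s$. For $p>\max\{5,s^2\}$, they showed that such a curve is Frobenius nonclassical if $n=(q-1)/(p^r-1)$ and $G$ is defined over $\F_{p^r}$ \cite[Corollary 3.4]{AB1}. For $s=t=2$ and $p>7$, they obtained a full characterization \cite[Theorems 4.5 and 4.6]{AB1}. More recently, Arakelian and Rodrigues \cite{AR} settled the case $t=2$ for the curves $ax^n+by^m=1$ and $ax^ny^m+bx^n+cy^m=1$, and Arakelian and Speziali \cite{AS} constructed examples for arbitrary $t$ from Frobenius nonclassical hypersurfaces. To our knowledge, no characterization for the family (\ref{family}) has been published for $s\geq3$ or for $t\geq4$.

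Here we give one for all $s$ and $t$, and we allow singular curves. Let $\T\cong(\overline{\F}_q^{\,*})^2$ be the group of points of the plane with $xyz\neq0$, and let $[m]\colon\T\to\T$ be the $m$-th power map. Images and preimages of curves under $[m]$ are taken in $\T$, and then closed up in the plane. We fix the following data:
\begin{itemize}
\item a geometrically irreducible curve $\cc:G=0$ of degree $s$, where $G$ has at least three monomials;
\item a positive integer $n$ prime to $p$;
\item a geometrically irreducible component $\xx$ of (\ref{family}), defined over $\fq$ and of degree $d$, and an integer $t$ with $1\leq t<d$.
\end{itemize}
Call a pair $(a,b)$ of coprime integers \emph{admissible} if $b>0$ and $p\mid an-b$. Then $p\nmid ab$, and the components of $[b]^{-1}[a]\cc$ are translates of one another. We write $\tau(a,b)$ for their common degree.

\begin{thm}\label{main}
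Assume one of the following:
\begin{enumerate}
\item[(A)] $p>4s^2t^2$;
\item[(B)] $n\geq2$, the curve {\rm(\ref{family})} is nonsingular, and $p>6st^2$;
\item[(C)] $n\geq2$, the curve {\rm(\ref{family})} is nonsingular, $s\geq t=2$, some variable has exponent $1$ in some monomial of $G$, and $p>4s$.
\end{enumerate}
Then $\xx$ is nonclassical with respect to $\D_t$ if and only if $\tau(a,b)\leq t$ for some admissible pair $(a,b)$. It is $\fq$-Frobenius nonclassical with respect to $\D_t$ if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $\tau(a,b)<t$ for some admissible pair $(a,b)$;
\item[(2)] there is $\rho\in\{0,\pm p,\pm p^2,\ldots\}$ such that $m=(q-1)/(\rho-1)$ is an integer, the curve $\yy=[m]\xx$ has degree $t$, and $[\rho]\yy\subseteq\yy$.
\end{enumerate}
\end{thm}

For nonsingular curves there is a closed formula for $\tau(a,b)$, and the theorem becomes an explicit list (Theorem \ref{explicit}). For $t=s$, the list extends the characterization in \cite{AB1} from $s=2$ to every $s$ (Corollary \ref{diagonal}). Case (C) with $s=2$ is that characterization itself, with the same hypothesis $p>7$. Example \ref{sharp} shows that the theorem fails when $2\leq t\leq s$ and $p=2st-1$. Thus (C) is sharp, and (B) has the right order of growth in $s$. We do not treat the unequal exponents allowed in \cite{AR}.

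Section 2 expresses both kinds of nonclassicality through polynomial relations whose coefficients are $p$-th powers. Section 3 proves that the conditions of Theorem \ref{main} are sufficient, and reduces their necessity to a single statement. That statement is proved in Section 4 under (B) or (C), and in Section 5 under (A). Section 6 contains the explicit list, its consequence for rational points, and the example.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\kk=\overline{\F}_q$. From now on, plane curves are irreducible over $\kk$ and meet $\T$, unless stated otherwise.
\item $\kk(\zz)$ is the function field of a curve $\zz$, and $\ord_P$ is the valuation at a place $P$. Coordinate functions refer to the chart $z=1$. Those of $\cc$ are denoted by $u,v$.
\item $\T[m]$ is the kernel of $[m]$, and $\Gamma_\zz=\{\zeta\in\T:\zeta\zz=\zz\}$.
\item The \emph{vertices} are the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$.
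\end{itemize}

\section{Preliminaries}

The group $\Gamma_\zz$ is finite unless $\zz$ is a translate of a subtorus, that is, unless its equation is a binomial. Hence it is finite for $\cc$, and for every curve obtained from $\cc$ by taking images, or components of preimages, under power maps. If $m>0$ is prime to $p$, then $[\pm m]$ is an unramified Galois cover with group $\T[m]$, so $\zz\to[\pm m]\zz$ is separable of degree $\#(\Gamma_\zz\cap\T[m])$. It follows that
\begin{equation}\label{degree}
\deg[m]\zz=\frac{m\deg\zz}{\#(\Gamma_\zz\cap\T[m])}.
\end{equation}
Since $[-m]=((yz)^m:(xz)^m:(xy)^m)$, we also have
\begin{equation}\label{inverse}
\deg[-m]\zz=2\deg[m]\zz\quad\text{if $\zz$ contains no vertex.}
\end{equation}
The map $[p^r]$ preserves degrees, and $[p^r]\zz=\zz$ if and only if $\zz$ is defined over $\F_{p^r}$.

Let $L$ be a function field of one variable over $\kk$, and let $\partial=d/d\theta$ for a separating variable $\theta$. We use the Wronskian criterion (cf.\ \cite[Theorem 1]{GV1}): elements $g_1,\ldots,g_k\in L$ are linearly independent over $L^p$ if and only if $\det(\partial^{i-1}g_j)_{1\leq i,j\leq k}\neq0$. In particular, this independence is unaffected by finite separable extensions of $L$.

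Let $\zz$ be a plane curve with coordinate functions $x,y$, and let $L/\kk(\zz)$ be finite and separable. A \emph{relation} of $\zz$ over $L$ is a nonzero polynomial $H\in L^p[U,V]$ with $H(x,y)=0$. Let $\delta(\zz)$ be the least degree of a relation. It does not depend on $L$, and $1\leq\delta(\zz)\leq\deg\zz$. Parts (b) and (c) of the next lemma are an algebraic form of the B\'ezout argument used in \cite{AB1,AB2}.

\begin{lem}\label{rel}
\begin{enumerate}
\item[(a)] If $m\equiv m'\not\equiv0\pmod p$, then $\delta([m]\zz)=\delta([m']\zz)$.
\item[(b)] A relation $H$ of degree $\delta(\zz)$ is irreducible in $L^p[U,V]$, and it divides every relation $H'$ with $\deg H\deg H'<p$.
\item[(c)] If $\delta(\zz)\deg\zz<p$, then $\delta(\zz)=\deg\zz$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\kk(\zz)$, the substitution $H\mapsto H(x^{m-m'}U,y^{m-m'}V)$ is a bijection from the relations of $[m]\zz$ to those of $[m']\zz$. This gives (a). In (b), irreducibility follows from minimality. If $H\nmid H'$, then $L^p[U,V]/(H,H')$ has dimension at most $\deg H\deg H'$ over $L^p$, by B\'ezout's theorem. But it maps onto $L^p[x,y]=L$, which has dimension $p$. For (c), take as $H'$ the equation of $\zz$, which is absolutely irreducible.
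\end{proof}

\begin{lem}\label{crit}
Assume $p>M$, and let $L/\kk(\xx)$ be finite and separable.
\begin{enumerate}
\item[(a)] $\xx$ is nonclassical with respect to $\D_t$ if and only if $\delta(\xx)\leq t$.
\item[(b)] $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_t$ if and only if $H(x^q,y^q)=0$ for some relation $H$ of $\xx$ over $L$ of degree at most $t$. This is always the case if $\delta(\xx)<t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathbf g$ be the row of the $M+1$ monomials $x^iy^j$ with $i+j\leq t$. For $i<p$, the $i$-th Hasse derivative is $\partial^i/i!$. Thus $\xx$ is classical if and only if the rows $\mathbf g,\partial\mathbf g,\ldots,\partial^M\mathbf g$ are independent, which gives (a). It is Frobenius classical if and only if the square matrix with rows $\mathbf g^q,\mathbf g,\ldots,\partial^{M-1}\mathbf g$ is invertible.

A relation as in (b) gives a vector in the kernel of this matrix. Suppose there is no such relation. Since $H\mapsto H(x^q,y^q)$ is a linear form with values in $L^p$, the relations of degree at most $t$ span an $L^p$-space of dimension at most $1$. In particular, $\delta(\xx)\geq t$. If the dimension is $0$, then $\xx$ is classical, and for $p>M$ classical curves are Frobenius classical \cite[Remark 8.52]{HKT}. If it is $1$, then $M$ of the monomials are independent over $L^p$, so the last $M$ rows have rank $M$. Their kernel is spanned by the relation, on which the first row does not vanish. Hence the matrix is invertible.
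\end{proof}

\section{$\fq$-Frobenius nonclassical curves}

Let $(a,b)$ be admissible and let $\zz$ be a component of $[b]^{-1}\xx$. Then $\xx=[b]\zz$, and $\yy=[an]\zz$ is a component of $[b]^{-1}[a]\cc$. By Lemma \ref{rel}(a),
\begin{equation}\label{easy}
\delta(\xx)=\delta(\yy)\leq\deg\yy=\tau(a,b).
\end{equation}

\begin{prop}\label{suff}
If $p>M$ and condition {\rm(2)} of Theorem \ref{main} holds, then $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_t$.
\end{prop}
\begin{proof}
Let $H_0$ be the affine equation of $\yy=[m]\xx$. Since $m\equiv1\pmod p$, the polynomial $H=H_0(x^{m-1}U,y^{m-1}V)$ is a relation of $\xx$ of degree $t$. As $m-1+q=m\rho$ and $[\rho]\yy\subseteq\yy$, we have $H(x^q,y^q)=H_0(x^{m\rho},y^{m\rho})=0$. Now apply Lemma \ref{crit}(b).
\end{proof}

\begin{prop}\label{nec}
Assume that $p>\max\{M,t^2\}$, and that $\delta(\xx)=\tau(a,b)=t$ for an admissible pair with $2b<p-1$. If $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_t$, then condition {\rm(2)} of Theorem \ref{main} holds.
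\end{prop}
\begin{proof}
Take $\zz$ and $\yy$ as in (\ref{easy}). Let $\xi,\eta$ be the coordinate functions of $\zz$, so that $x=\xi^b$ and $y=\eta^b$ are those of $\xx$, and let $H_0$ be the equation of $\yy$. Then $H_0(\xi^{an-b}U,\eta^{an-b}V)$ is a relation of $\xx$ over $\kk(\zz)$. By Lemma \ref{rel}(b), it is the only one of degree at most $t$, up to a scalar. Hence Lemma \ref{crit}(b) gives
$$[\ell]\zz\subseteq\yy,\qquad\text{where }\ell=an-b+bq.$$

Suppose $\ell\neq0$, and write $\ell=\ell_0p^r$ with $p\nmid\ell_0$. Note that $r\geq1$. We have $[\ell]\zz=[an]\zz$, and since power maps commute, $[\ell^k]\zz=[(an)^k]\zz$ for all $k\geq1$. For the infinitely many even $k$ such that $\zz$ is defined over $\F_{p^k}$, this reads $[\ell_0^k]\zz=[(an)^k]\zz$. By (\ref{degree}), the number $(\ell_0/(an))^k$ then lies between $1/\#\Gamma_\zz$ and $\#\Gamma_\zz$. Therefore $\ell_0=\pm an$.

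In all cases, then, $\ell=an\rho$ with $\rho=0$ or $\rho=\pm p^r$, and
$$[\rho]\yy\subseteq\yy,\qquad an(\rho-1)=b(q-1).$$
It remains to see that $\rho-1$ divides $q-1$, for then $an=bm$ and $\yy=[m]\xx$. We may assume $\rho=\pm p^r$. Then $q\equiv\pm p^j\pmod{\rho-1}$ for some sign and some $0\leq j<r$, so $\rho-1$ divides $b(\pm p^j-1)$. The absolute value of this integer is at most $2bp^{r-1}<p^r-1$. Hence it is zero, and $q\equiv1\pmod{\rho-1}$.
\end{proof}

The next two sections prove the following converse to (\ref{easy}).

\begin{thm}\label{key}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. If $\delta(\xx)\leq t$, then $\delta(\xx)=\tau(a,b)$ for some admissible pair with $2b<p-1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Each hypothesis gives $p>2t^2\geq M$. The first assertion follows from Lemma \ref{crit}(a), (\ref{easy}) and Theorem \ref{key}. Condition (1) is sufficient by (\ref{easy}) and Lemma \ref{crit}(b), and condition (2) by Proposition \ref{suff}. Conversely, if $\xx$ is Frobenius nonclassical, then $\delta(\xx)\leq t$. If $\delta(\xx)<t$, Theorem \ref{key} gives (1). If $\delta(\xx)=t$, Theorem \ref{key} and Proposition \ref{nec} give (2).
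\end{proof}

\section{The nonsingular case}\label{smooth}

In this section, $n\geq2$ and the curve (\ref{family}) is nonsingular, so that it equals $\xx$. By the Jacobian criterion, $\cc$ is nonsingular, contains no vertex, and meets each coordinate line transversally. For $b$ prime to $p$, the curve $[b]^{-1}\cc$ has degree $bs$ and the same three properties. In particular, it is irreducible. If $(a,b)$ is admissible, the coprimality of $a$ and $b$ gives
\begin{equation}\label{irr}
[b]^{-1}[a]\cc=[a][b]^{-1}\cc.
\end{equation}
So this curve is irreducible, and it is the curve $\yy$ of (\ref{easy}).

We first find a candidate for $(a,b)$ by looking at a point on a coordinate line, as in \cite{GV1,AB1}.

\begin{lem}\label{pair}
Assume $p>\max\{s,t\}$ and $\delta(\xx)\leq t$. Let $Q=(0:v_0:1)\in\cc$ and $e=\ord_Q(v-v_0)$. Then there are monomials $x^iy^j$ and $x^{i'}y^{j'}$ of degree at most $t$, with $i>i'$, and an admissible pair $(a,b)$ such that
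$$\frac ab=\frac{e(j'-j)}{i-i'}.$$
In particular, $b\leq t$ and $|a|\leq st$.
\end{lem}
\begin{proof}
We have $1\leq e\leq s$. At a point $(0:y_0:1)\in\xx$ above $Q$, the function $x^i(y-y_0)^j$ has order $i+jne$. Functions whose orders are distinct modulo $p$ are independent over $\kk(\xx)^p$. Hence $i+jne\equiv i'+j'ne\pmod p$ for two different pairs with $i+j\leq t$ and $i'+j'\leq t$. Since $p\nmid ne$ and $p>t$, we have $i\neq i'$, say $i>i'$. Dividing the congruence $e(j'-j)n\equiv i-i'$ by $\gcd(e(j'-j),i-i')$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} under {\rm(C)}]
After permuting the variables, we may assume that the restriction of $\partial G/\partial u$ to the line $u=0$ is not identically zero. It has degree $s-1$, so it is nonzero at one of the $s$ points of $\cc$ on that line. At this point $e=1$, and Lemma \ref{pair} gives $a/b\in\{1,2,1/2,-1\}$. By (\ref{degree}), (\ref{inverse}) and (\ref{irr}), $\deg\yy\leq2s$. Thus $\delta(\yy)\deg\yy\leq4s<p$, and the result follows from Lemma \ref{rel}(c) and (\ref{easy}).
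\end{proof}

In general, the degree of $\yy$ may be too large for this argument. We use Wronskians instead, treating $b$ and $a$ in turn. The estimates are of the kind introduced by Voloch \cite{Vo} and by Brownawell and Masser \cite{BM}. The device of applying them to many monomial multiples of one function is in the spirit of Corvaja and Zannier \cite{CZ}.

Let $\zz=[b]^{-1}\cc$, and let $S$ be the set of its $3bs$ points outside $\T$. Fix a derivation $\partial=d/d\theta$ of $\kk(\zz)$. For $P\in\zz$ with local parameter $\pi$, put $\partial_P=\pi\,d/d\pi$ if $P\in S$, and $\partial_P=d/d\pi$ otherwise. Then $\partial_P=\lambda_P\partial$, where $\lambda_P=\partial_P\theta$, and
\begin{equation}\label{chi}
\sum_P\ord_P\lambda_P=bs(bs-3)+3bs=b^2s^2.
\end{equation}
For $P\in S$, the operator $\partial_P$ does not decrease $\ord_P$. For $P\notin S$, it preserves the local ring. Therefore, if $g_1,\ldots,g_k$ have no zeros or poles outside $S$ and $W=\det(\partial^{i-1}g_j/g_j)$, then for every $P$
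\begin{equation}\label{weight}
w_P:=\ord_PW+\binom k2\ord_P\lambda_P=\ord_P\det\left(\frac{\partial_P^{i-1}g_j}{g_j}\right)\geq0.
\end{equation}

For the rest of the section, assume (B) and $\delta(\xx)\leq t$. Decreasing $t$ preserves (B), so we may suppose that $\delta(\xx)=t$. Let $(a,b)$ be given by Lemma \ref{pair}.

\begin{lem}\label{denominator}
We have $\delta([a]\cc)\leq t/b$.
\end{lem}
\begin{proof}
Let $L=\kk(\zz)$, with coordinate functions $\xi,\eta$. In this proof, $x=\xi^a$ and $y=\eta^a$ denote the coordinate functions of $\yy=[a]\zz$. By (\ref{easy}), $\delta(\yy)=t$. Let $H=\sum c_{ij}U^iV^j$ be a relation of $\yy$ over $L$ of degree $t$. It suffices to show that $H\in L^p[U^b,V]$. Indeed, by symmetry we then have $H=H_1(U^b,V^b)$, and $H_1$ is a relation of $[b]\yy=[a]\cc$ of degree $t/b$.

Suppose that $H\notin L^p[U^b,V]$, and let $\omega$ be a primitive $b$-th root of unity. By minimality, $U\nmid H$. Hence the irreducible polynomials $H(U,V)$ and $H(\omega U,V)$ are not proportional. By Lemma \ref{rel}(b), a relation in $L^p[U^b,V]$ of degree less than $2t$ would be divisible by the first of them, hence by both, which is impossible. Consider the sets of monomials
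$$A=\{x^iy^j: b\mid i,\ i+j<2t\},\qquad B=\{x^iy^j: b\mid i,\ i+j<t\},$$
where $i,j\geq0$, and put $k=\#A$. We have shown that $A$ is independent over $L^p$. So its determinant $W$ is nonzero, and (\ref{chi}) gives
\begin{equation}\label{total}
\sum_Pw_P=\binom k2b^2s^2.
\end{equation}

Let $P$ be one of the $bs$ points of $\zz$ on the line $\xi=0$. Then $\ord_Px=a$ and $\ord_Py=0$. Scale $H$ so that all its coefficients are regular at $P$ and one of them, say $c_{i_1j_1}$, equals $1$. Since $\gcd(a,b)=1$, multiplying $\xi$ by a suitable $b$-th root of unity gives an automorphism $\sigma$ of $L$ that fixes $P$ and $y$, with $\sigma(x)=\omega x$. The relation $\sum\sigma(c_{ij})\omega^iU^iV^j$ is proportional to $H$, so $\sigma(c_{ij})\omega^i=\omega^{i_1}c_{ij}$. Evaluating at $P$, we find that
$$c_{ij}(P)\neq0\quad\Longrightarrow\quad i\equiv i_1\pmod b.$$
Let $(i_0,j_0)$ be the lexicographically least index with $c_{i_0j_0}(P)\neq0$, and set
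$$R=\sum c_{ij}(P)\,x^{i-i_0}y^j=\sum\big(c_{ij}(P)-c_{ij}\big)x^{i-i_0}y^j.$$
Each $c_{ij}(P)-c_{ij}$ is a $p$-th power vanishing at $P$. Thus $\ord_PR\geq p-|a|t\geq p-st^2$.

For $g\in B$, the product $gR$ is a $\kk$-linear combination of elements of $A$, the least of which is $gy^{j_0}$. Replacing $gy^{j_0}$ by $gR$, for all $g\in B$, is therefore a triangular change of basis with constant coefficients. Up to a nonzero constant factor, the determinant in (\ref{weight}) then has $\#B$ columns with entries $\partial_P^{i-1}(gR)/(gy^{j_0})$, and its other columns are regular at $P$. Hence $w_P\geq(p-st^2)\#B$. Summing over the $bs$ points and using (\ref{weight}) and (\ref{total}), we obtain
\begin{equation}\label{ineq}
p-st^2\leq\frac{bsk^2}{2\,\#B}.
\end{equation}

The number of pairs $i,j\geq0$ with $b\mid i$ and $i+j<N$ is $(N^2+bN+N_0(b-N_0))/(2b)$, where $N_0$ is the remainder of $N$ modulo $b$. So $k\leq(2t+b/2)^2/(2b)$ and $\#B\geq t(t+b)/(2b)$. The right side of (\ref{ineq}) is thus at most
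$$s\,\frac{(2t+b/2)^4}{4t(t+b)}\leq\frac{625}{128}\,st^2<5st^2,$$
because the fraction on the left increases with $b$, and $b\leq t$. This contradicts $p>6st^2$.
\end{proof}

\begin{lem}\label{numerator}
We have $\deg[a]\cc=\delta([a]\cc)$.
\end{lem}
\begin{proof}
Put $l=\delta([a]\cc)$, so that $l\leq t$. If $s\leq3$, then $l\deg[a]\cc\leq2|a|st\leq6st^2<p$, and Lemma \ref{rel}(c) applies. So let $s\geq4$. We work in $L=\kk(\cc)$, now with $x=u^a$ and $y=v^a$. For a nonzero vector $\mathbf f=(f_i)$ over $L$, let
$$\hgt(\mathbf f)=-\sum_P\min_i\ord_Pf_i.$$
This height does not change when $\mathbf f$ is multiplied by an element of $L^*$.

Let $H=\sum z_{ij}^pU^iV^j$ be a relation of $[a]\cc$ of degree $l$. Put $f_{ij}=z_{ij}^px^iy^j$ and $F=\sum f_{ij}U^iV^j$. Let $A$ and $B$ be the sets of all monomials in $U,V$ of degree less than $2l$ and less than $l$, respectively, and put
$$k=\#A-\#B=l(3l+1)/2.$$
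By Lemma \ref{rel}(b), the relations of degree less than $2l$ are multiples of $H$. Hence the functions $g(x,y)$, $g\in A$, span an $L^p$-space of dimension $k$, and the matrix
$$\mathcal M=\left(\frac{\partial^{i}g(x,y)}{g(x,y)}\right)_{0\leq i<k,\ g\in A}$$
has rank $k$. By (\ref{chi}) and (\ref{weight}), applied to $\cc$ itself, the vector of its maximal minors has height at most $\binom k2s^2$.

Let $\mathcal N$ be the matrix whose rows are the coefficient vectors of the polynomials $gF$, $g\in B$, in the basis $A$. Fix a point $P$ and scale $F$ so that its coefficients have minimal order $0$ at $P$. Then $\mathcal N$ reduces at $P$ to the matrix of multiplication by a nonzero polynomial, which has rank $\#B$. It follows that the vector of maximal minors of $\mathcal N$ has height $\#B\cdot\hgt((f_{ij}))$.

Differentiating the identities $g(x,y)H(x,y)=0$ shows that the rows of $\mathcal N$ are orthogonal to those of $\mathcal M$. The two ranks add up to $\#A$, so the row spaces are orthogonal complements. Their vectors of maximal minors therefore agree up to order, signs and a common factor. Hence
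$$\hgt((f_{ij}))\leq\binom k2\frac{s^2}{\#B}=\frac{(3l+1)(3l-2)}{4}\,s^2<\frac94s^2t^2.$$
The functions $x$ and $y$ have degree $|a|s$, so the vector $(x^{-i}y^{-j})_{i+j\leq l}$ has height at most $2|a|sl\leq2s^2t^2$. Since $z_{ij}^p=f_{ij}x^{-i}y^{-j}$, we get
$$\hgt((z_{ij}))<\frac{17s^2t^2}{4p}<\frac{17}{24}\,s<s-1.$$
So each quotient of two nonzero $z_{ij}$ has degree at most $s-2$. On a nonsingular plane curve of degree $s$, such a function is constant. This follows from the Riemann--Roch theorem, since an effective divisor of degree at most $s-2$ imposes independent conditions on the curves of degree $s-3$. Thus $H$ is proportional to a polynomial over $\kk$, and $\deg[a]\cc\leq l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} under {\rm(B)}]
By Lemmas \ref{denominator} and \ref{numerator},
$$\tau(a,b)\leq b\deg[a]\cc\leq t=\delta(\xx).$$
Equality holds by (\ref{easy}), and $2b\leq2t<p-1$.
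\end{proof}

\section{The general case}

When singularities are allowed, we compare $\cc$ with an osculating curve of $\xx$ by means of the logarithmic Gauss map (see \cite{Ka}). For a plane curve $\zz$ with coordinate functions $x,y$ and $dx\neq0$, this is the function
$$\gamma_\zz=\frac{dy/y}{dx/x}.$$
Let $g_\zz$ be the genus of $\kk(\zz)$, and $S_\zz$ the set of places that are zeros or poles of $x$ or $y$. The differentials $dx/x$ and $dy/y$ have at most simple poles, all in $S_\zz$. Hence
\begin{equation}\label{gauss}
\deg\gamma_\zz\leq2g_\zz-2+\#S_\zz\leq(\deg\zz)^2.
\end{equation}
Throughout this section, assume (A) and $\delta(\xx)\leq t$. As before, we may suppose that $\delta(\xx)=t$.

\begin{lem}\label{corr}
There are a plane curve $\yy_1$ of degree at most $t$, with coordinate functions $x_1,y_1$ and with $\gamma_{\yy_1}$ nonconstant, and a common extension $E$ of $\kk(\cc)$ and $\kk(\yy_1)$, of degree less than $p$ over each, in which
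\begin{equation}\label{logs}
n\,\frac{dx_1}{x_1}=\frac{du}{u},\qquad n\,\frac{dy_1}{y_1}=\frac{dv}{v}.
\end{equation}
\end{lem}
\begin{proof}
The function $u$ is nonconstant of degree less than $p$, so $du\neq0$. Suppose that $\gamma=\gamma_\cc$ is constant. Taking residues, we see that all the integers $\ord_Pu\,\ord_Qv-\ord_Qu\,\ord_Pv$ are divisible by $p$. Their absolute values are at most $2s^2$, so they vanish. Then a nontrivial monomial in $u^{\pm1},v^{\pm1}$ is constant, contrary to the hypothesis on $G$. Thus $\gamma$ is nonconstant, and by (\ref{gauss}) it is a separating variable. In $\kk(\xx)$ we have $u=x^n$ and $v=y^n$, so $\gamma_\xx=\gamma$.

Let $H$ be a relation of $\xx$ over $\kk(\xx)$ of degree $t$. As $t<p$, one of its partial derivatives is a nonzero polynomial, and by minimality this derivative does not vanish at $(x,y)$. Choose a nonsingular point $P\in\xx\cap\T$ such that:
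\begin{itemize}
\item the coefficients of $H$ are regular at $P$, and the value of that derivative at $(x,y)$ is a unit at $P$;
\item $\gamma$ is regular at $P$, and both $T=x-x(P)$ and $\gamma-\gamma(P)$ are local parameters at $P$.
\end{itemize}
Evaluating the coefficients of $H$ at $P$ gives a polynomial $H_P\in\kk[U,V]$ whose zero locus is nonsingular at $P$. Let $\yy_1$ be its component through $P$. Since $H_P(x,y)=(H_P-H)(x,y)$ has order at least $p$ at $P$, the function $T$ is also a local parameter on $\yy_1$, and the expansions of $y$ in $\kk[[T]]$ on $\xx$ and on $\yy_1$ agree modulo $T^p$. The ideal $(T^p)$ is stable under $d/dT$, so $\gamma_{\yy_1}(T)\equiv\gamma(T)\pmod{T^p}$. Hence $\gamma_{\yy_1}$ is nonconstant, and there is a series $\varphi\equiv T\pmod{T^p}$ with $\gamma_{\yy_1}(\varphi(T))=\gamma(T)$.

Embed $\kk(\yy_1)=\kk(x_1,y_1)$ in $\kk((T))$ by substituting $\varphi(T)$ for $T$, so that $x_1=x(P)+\varphi(T)$ and $\gamma_{\yy_1}=\gamma$. Let $E=\kk(u,v,x_1,y_1)\subset\kk((T))$. Both $\kk(\cc)$ and $\kk(\yy_1)$ contain $\gamma$, so (\ref{gauss}) gives
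$$d_1:=[E:\kk(\cc)]\leq t^2,\qquad d_2:=[E:\kk(\yy_1)]\leq s^2.$$
By Castelnuovo's inequality \cite[Theorem 3.11.3]{St}, the genus of $E$ is at most $d_1g_\cc+d_2g_{\yy_1}+(d_1-1)(d_2-1)$. The differential $n\,dx_1/x_1-du/u$ of $E$ has at most simple poles, all above $S_\cc$ or $S_{\yy_1}$. If it is nonzero, its divisor of zeros therefore has degree at most
$$d_1(2g_\cc-2+\#S_\cc)+d_2(2g_{\yy_1}-2+\#S_{\yy_1})+2d_1d_2\leq4s^2t^2<p.$$
In $\kk((T))$, however, it is $n$ times the logarithmic differential of $x_1/x$, and $x_1/x\equiv1\pmod{T^p}$. So it vanishes to order at least $p$ at the $T$-adic place of $E$, where $\gamma-\gamma(P)$ is a local parameter. This proves the first identity in (\ref{logs}). Multiplying it by $\gamma$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} under {\rm(A)}]
Let $R$ be a place of $E$. It lies over places $Q$ of $\kk(\cc)$ and $Q_1$ of $\kk(\yy_1)$, with ramification indices $\varepsilon,\varepsilon_1<p$. Put
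$$\mathbf m=(\ord_Qu,\ord_Qv),\qquad\mathbf m_1=(\ord_{Q_1}x_1,\ord_{Q_1}y_1).$$
Write $\|(i,j)\|=\max\{|i|,|j|,|i-j|\}$. Since $u$, $v$ and $u/v$ have degree at most $s$, we have $\|\mathbf m\|\leq s$. Likewise $\|\mathbf m_1\|\leq t$. Taking residues in (\ref{logs}) gives
\begin{equation}\label{res}
n\varepsilon_1\mathbf m_1\equiv\varepsilon\mathbf m\pmod p.
\end{equation}
Hence $\mathbf m=0$ if and only if $\mathbf m_1=0$.

Suppose that they are nonzero, as happens for at least one $R$. Their determinant is divisible by $p$ and has absolute value at most $2st$, so it is zero. Thus $\mathbf m=\mu(i,j)$ and $\mathbf m_1=\mu_1(i,j)$, with $i,j$ coprime and $\mu,\mu_1$ nonzero integers. Setting $N=\|(i,j)\|$, we have $|\mu|N\leq s$ and $|\mu_1|N\leq t$.

The functions $f=u^jv^{-i}$ and $f_1=x_1^jy_1^{-i}$ are units at $Q$ and $Q_1$. They are nonconstant, because the two logarithmic Gauss maps are. Each is a quotient of homogeneous monomials of degree $N$, so
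$$e:=\ord_Q(f-f(Q))\leq Ns,\qquad e_1:=\ord_{Q_1}(f_1-f_1(Q_1))\leq Nt.$$
In particular $e,e_1\leq st<p$. Therefore $df/f$ and $df_1/f_1$ have orders $\varepsilon e-1$ and $\varepsilon_1e_1-1$ at $R$. They are proportional by (\ref{logs}), so $\varepsilon e=\varepsilon_1e_1$. Write, in lowest terms and with $b>0$,
$$\frac ab=\frac{\varepsilon_1\mu_1}{\varepsilon\mu}=\frac{e\mu_1}{e_1\mu}.$$
The first expression and (\ref{res}) show that $(a,b)$ is admissible. The second shows that $|a|\leq st$ and $b\leq st$.

If another place gives the pair $(a',b')$, then $ab'-a'b$ is divisible by $p$ and has absolute value at most $2s^2t^2$. So the pair does not depend on $R$. Consequently $x_1^b/u^a$ and $y_1^b/v^a$ have no zeros or poles, and are constant. This means that a translate of $\yy_1$ is a component of $[b]^{-1}[a]\cc$. Hence $\tau(a,b)\leq t=\delta(\xx)$, and equality holds by (\ref{easy}). Finally, $2b\leq2st<p-1$.
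\end{proof}

\section{Explicit conditions and rational points}

We return to the nonsingular curves of Section \ref{smooth}. Take $n$ as large as possible, so that $G$ is not a form in the $l$-th powers of the variables for any $l>1$. This only decreases $s$. The form $G$ contains the $s$-th power of each variable, so $\Gamma_\cc$ is the subgroup of $\T[s]$ on which all monomials of $G(u,v,1)$ equal $1$. By the choice of $n$, it contains no $\T[l]$ with $l\neq p$ prime. Hence $\Gamma_\cc$ is cyclic, of some order $\kappa$ dividing $s$.

The stabilizer of $[b]^{-1}\cc$ is $[b]^{-1}\Gamma_\cc$, and for admissible $(a,b)$ it meets $\T[a]$ in $\gcd(a,\kappa)$ points. So (\ref{degree}), (\ref{inverse}) and (\ref{irr}) give
\begin{equation}\label{tau}
\tau(a,b)=\frac{abs}{\gcd(a,\kappa)}\ \text{ if }a>0,\qquad
\tau(a,b)=\frac{2|a|bs}{\gcd(a,\kappa)}\ \text{ if }a<0.
\end{equation}

\begin{thm}\label{explicit}
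Assume {\rm(B)} or {\rm(C)}. Then $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_t$ if and only if some admissible pair $(a,b)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\tau(a,b)<t$;
\item[(ii)] $a>0$, $\tau(a,b)=t$, $n=\dfrac{b(q-1)}{a(p^r-1)}$ for a proper divisor $r$ of $h$, and $[a]\cc$ is defined over $\F_{p^r}$;
\item[(iii)] $a<0$, $\tau(a,b)=t$, $n=\dfrac{b(q-1)}{|a|}$, and $\xx$ has an $\fq$-rational point with $xyz\neq0$.
\end{enumerate}
In all other cases, $N_q(\xx)$ satisfies {\rm(\ref{SV})}.
\end{thm}
\begin{proof}
We translate condition (2) of Theorem \ref{main}. Write $m/n=a/b$ in lowest terms, with $b>0$. This pair is admissible, and $[b][m]\xx=[a]\cc$. By (\ref{irr}), $\yy=[m]\xx$ equals $[b]^{-1}[a]\cc$ and has degree $\tau(a,b)$.

If $\rho=p^r$, then $m$ is an integer exactly when $r\mid h$, and $r=h$ is excluded because $d>t$. The inclusion $[\rho]\yy\subseteq\yy$ says that $\yy$, or equivalently $[a]\cc$, is defined over $\F_{p^r}$. This is (ii). If $\rho=0$, then $m=1-q$, and the inclusion says that $\xx$ meets $\T[q-1]$. This is (iii). If $\rho=-p^r$, the inclusion would give $\deg[-m]\xx=\deg[m]\xx$, contrary to (\ref{inverse}).
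\end{proof}

For $s=1$ and $t\leq3$, this agrees with the lists for Fermat curves in \cite{GV2,AB2}, which are proved there under weaker bounds on $p$. For the linear series studied in \cite{AB1}, we obtain the following.

\begin{cor}\label{diagonal}
Assume {\rm(B)} or {\rm(C)}.
\begin{enumerate}
\item[(a)] If $t<s$, then $\xx$ is classical and $\fq$-Frobenius classical with respect to $\D_t$. So {\rm(\ref{SV})} holds with no further condition on $n$ or $q$.
\item[(b)] If $t=s$, then $\xx$ is nonclassical if and only if $p\mid an-1$ for some positive divisor $a$ of $\kappa$.
\item[(c)] If $t=s$, then $\xx$ is $\fq$-Frobenius nonclassical if and only if
$$n=\frac{q-1}{a(p^r-1)}$$
for a positive divisor $a$ of $\kappa$ and a proper divisor $r$ of $h$ such that $\xx$ is defined over $\F_{p^r}$ after an $\fq$-scaling of the coordinates.
\end{enumerate}
\end{cor}
\begin{proof}
By (\ref{tau}), $\tau(a,b)\geq s$, with equality exactly when $b=1$ and $a$ is a positive divisor of $\kappa$. It only remains to identify the rationality condition in (c). The curve $[a]\cc$ is defined over $\F_{p^r}$ if and only if $[p^r]\cc=\zeta\cc$ for some $\zeta\in\T[a]$. For $\theta\in\T[q-1]$, the curve $\theta\xx=[n]^{-1}(\theta^n\cc)$ is defined over $\F_{p^r}$ if and only if $[p^r]\cc=\theta^{-(q-1)/a}\cc$. Since $\theta\mapsto\theta^{-(q-1)/a}$ maps $\T[q-1]$ onto $\T[a]$, the two conditions agree.
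\end{proof}

When $s=2$, we have $\kappa=2$ if $G$ has exactly one mixed term, and $\kappa=1$ if it has more. The values $a=1$ and $a=2$ then give the two cases of \cite[Theorems 4.5 and 4.6]{AB1}.

\begin{exa}\label{sharp}
Let $2\leq t\leq s$ be such that $p=2st-1$ is prime. By Dirichlet's theorem, there are infinitely many such $s$ for each $t$. Over $\F_{p^2}$, consider
$$\xx:(x+y)^{2s}+(x-y)^{2s}+z^{2s}=0.$$
This is a nonsingular curve of type (\ref{family}) with $n=2$, and $G$ contains the monomial $uv^{s-1}$. It is projectively equivalent over $\F_p$ to the Fermat curve $\mathcal F:x^{2s}+y^{2s}+z^{2s}=0$. The curve $[p+1]\mathcal F$ is the image under $[t]$ of the line $x+y+z=0$, so it has degree $t$ and is defined over $\F_p$. Since $p\geq2t^2-1>M$, Proposition \ref{suff} applies to $\mathcal F$ with $\rho=p$. Thus $\xx$ is $\F_{p^2}$-Frobenius nonclassical, and hence nonclassical, with respect to $\D_t$.

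On the other hand, by (\ref{tau}), an admissible pair for $\xx$ with $\tau(a,b)\leq t$ would have $b=1$, $0<a\leq s$ and $p\mid2a-1$, which is impossible. So the conclusions of Theorems \ref{main} and \ref{explicit} fail for $\xx$.
\end{exa}

\begin{rem}
For $t=2$ the example has $p=4s-1$, so the bound in (C) is sharp. For $t=s$ it shows that the hypothesis $p>s^2$, used in \cite{AB1} for the sufficient condition, is not enough for the characterization. We have not determined the optimal dependence on $t$. In particular, we do not know whether $6st^2$ in (B) can be replaced by a constant multiple of $st+t^2$.
\end{rem}

\begin{thebibliography}{HKT}

\bibitem[AB1]{AB1} N. Arakelian and H. Borges, \emph{Frobenius nonclassicality with respect to linear systems of curves of arbitrary degree}, Acta Arith. 167 (2015), 43--66; arXiv:1409.8549.

\bibitem[AB2]{AB2} N. Arakelian and H. Borges, \emph{Frobenius nonclassicality of Fermat curves with respect to cubics}, Israel J. Math. 218 (2017); arXiv:1502.05953.

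\bibitem[AR]{AR} N. Arakelian and L. A. M. Rodrigues, \emph{Frobenius nonclassicality of generalized Fermat curves with respect to conics}, arXiv:2604.05092.

\bibitem[AS]{AS} N. Arakelian and P. Speziali, \emph{Curves on Frobenius nonclassical loci of hypersurfaces}, arXiv:2512.08874.

\bibitem[BM]{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. 15 (2013), 1927--1942.

\bibitem[GV1]{GV1} A. Garcia and J. F. Voloch, \emph{Wronskians and linear independence in fields of prime characteristic}, Manuscripta Math. 59 (1987), 457--469.

\bibitem[GV2]{GV2} A. Garcia and J. F. Voloch, \emph{Fermat curves over finite fields}, J. Number Theory 30 (1988), 345--356.

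\bibitem[HKT]{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic curves over a finite field}, Princeton University Press, 2008.

\bibitem[Ka]{Ka} M. M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem[SV]{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem[Vo]{Vo} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. 16 (1985), 29--39.

\end{thebibliography}
\end{document}
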